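\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sm}{\mathcal S}
\newcommand{\co}{\mathrm{co}}
\newcommand{\lec}{\lesssim}
\newcommand{\nm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title{Sharp thresholds for the Euler equations in Sobolev conormal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much conormal regularity the three-dimensional Euler equations require when the normal derivative of the velocity is only bounded. The domain is the half-space or any smooth bounded domain, and $1<q<\infty$. For $k\ge2$, the class $W^{1,\infty}\cap W^{k,\infty}_\co\cap W^{s,q}_\co$ is propagated locally in time if and only if $s>k+3/q$. The class $W^{1,\infty}\cap W^{s,q}_\co$ is propagated if and only if $s>2+4/q$, although all of its elements generate Lipschitz solutions exactly when $s>1+3/q$. In particular, $W^{1,\infty}\cap H^s_\co$ is ill-posed for $s=4$ and well-posed for every $s>4$.
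\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Euler equations
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $\Omega$ is $\RR^3_+$ or a smooth bounded domain in $\RR^3$, and the velocity is tangent to the boundary,
\begin{equation}\label{slip}
u\cdot\nu=0\qquad\text{on }\partial\Omega\times(0,T).
\end{equation}
Here $\nu$ is the inner unit normal. All velocities have finite energy.

In isotropic spaces, the local theory goes back to Lichtenstein~\cite{L} for H\"older data and to Kato~\cite{K} and Kato and Ponce~\cite{KP} for Sobolev data; see~\cite{BB,T} for bounded domains. The limits of this theory are also known. Bourgain and Li~\cite{BL1} and Elgindi and Masmoudi~\cite{EM} showed that $C^k$ regularity can be lost instantly, and the critical Sobolev spaces were shown to be ill-posed in~\cite{BL2}.

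Near a boundary, it is natural to ask for less regularity in the normal direction than along the tangent vector fields. In their work on the inviscid limit with Navier conditions, Masmoudi and Rousset~\cite{MR} constructed Euler solutions that have one normal derivative and many conormal ones. In general domains, Busuioc, Iftimie, Lopes Filho, and Nussenzveig Lopes~\cite{BILN} assumed
\[
(u_0,\nabla u_0,\curl u_0)\in H^4_\co\times H^3_\co\times W^{1,\infty}_\co .
\]
In the half-space, Ayd{\i}n and Kukavica reduced the conormal regularity of $\nabla u_0$ in~\cite{AK1} and removed it in~\cite{AK2}, where they propagated
\begin{equation}\label{AK}
u_0\in H^4_\co\cap W^{2,\infty}_\co\cap W^{1,\infty}.
\end{equation}
Ayd{\i}n~\cite[Theorem~2.3]{A1} then treated, again in the half-space,
\begin{equation}\label{Ay}
u_0\in W^{3,q}_\co\cap W^{2,\infty}_\co\cap W^{1,\infty},\qquad q>3 .
\end{equation}
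To our knowledge, these are the weakest conormal classes known to be propagated. See~\cite{A2} for a continuation criterion and~\cite{IKS} for conormal analyticity.

We find the exact range of well-posedness in the scale containing \eqref{AK} and \eqref{Ay}, and we allow curved boundaries. By well-posedness we mean local existence, uniqueness, and persistence of the class. For $q=2$, Theorems~\ref{T1} and~\ref{T2} include the following statements:
\begin{center}
\begin{tabular}{lll}
$H^s_\co\cap W^{2,\infty}_\co\cap W^{1,\infty}$ & is well-posed & if and only if $s>7/2$,\\
$H^s_\co\cap W^{1,\infty}$ & is well-posed & if and only if $s>4$,\\
$H^s_\co\cap W^{1,\infty}$ & always yields a Lipschitz solution & if and only if $s>5/2$.
\end{tabular}
\end{center}
Thus half a derivative may be removed from \eqref{AK}. The hypothesis $W^{2,\infty}_\co$ cannot be dropped from \eqref{AK}, but it is superfluous as soon as $s>4$. In \eqref{Ay}, the three derivatives may be replaced by any $s>2+3/q$, for any $q\in(1,\infty)$, and by no smaller number.

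For the positive results, we use the idea from~\cite{AK2} of dividing the normal velocity by the distance to the boundary. We implement it by a weighted product estimate that holds at fractional orders. On a curved boundary, the pressure equation contains a term with no conormal regularity. This term turns out to be an exact normal derivative, and it cancels against the Neumann datum. The existence of a Lipschitz solution in Theorem~\ref{T2}(i) is a variant of the striated regularity theorems in~\cite{C,GS,D,BK}. We include a short proof adapted to our hypotheses.

There are two obstructions. The threshold $k+3/q$ comes from the interior mechanism of~\cite{BL1,EM}, which we reproduce at the critical Sobolev index. The threshold $2+4/q$ is caused by the boundary and appears to be new. Using the geometric optics of~\cite{FV,LH}, we show that persistence of conormal regularity forces the area Jacobian of the flow on $\partial\Omega$ to be Lipschitz. A boundary layer of width $\lambda^{-1}$, whose amplitude and thickness are both of order $\epsilon\lambda^{-2}$, changes this Lipschitz constant by a multiple of $\epsilon$. Its $W^{2+4/q,q}_\co$ norm is only of order $\epsilon^{1+1/q}$. Superposing many layers therefore gives ill-posedness, including at the endpoint.

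Section~\ref{s2} contains the main results and the basic inequalities. The a~priori estimates are proven in Section~\ref{s3}, and the solutions are constructed in Section~\ref{s4}. Section~\ref{s5} is devoted to ill-posedness.

\section{Preliminaries and the Main Results}\label{s2}

Fix a smooth function $\varphi$ on $\overline\Omega$ that is positive in $\Omega$ and equals the distance to $\partial\Omega$ in a collar of the boundary. In the half-space, we take $\varphi$ to be a nondecreasing function of $z=x_3$ that is constant for large $z$. Set
\[
\nu=\nabla\varphi,\qquad N=\nu\cdot\nabla,\qquad Z_i=\partial_i-\nu_iN\quad(i=1,2,3),\qquad Z_4=\varphi N .
\]
Repeated indices are summed from $1$ to $3$. We write $Z$ for any of the four fields and $Z^I$ for a product of $|I|$ of them. A \emph{combination} is a finite sum whose coefficients are smooth on $\overline\Omega$ and bounded with all derivatives. Every tangent vector field with such coefficients is a combination of the $Z_j$. This applies to $[Z_j,Z_l]$ and $\varphi\partial_i$.

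For $m\in\mathbb N_0$ and $1<q\le\infty$, the space $W^{m,q}_\co$ has the norm $\nm f_{m,q}=\sum_{|I|\le m}\nm{Z^If}_{L^q}$. In $\RR^3_+$, this is equivalent to the norm in~\cite{AK2,A1}. For $s=m+\theta$ with $0<\theta<1$ and $q<\infty$, define
\[
W^{s,q}_\co=(W^{m,q}_\co,W^{m+1,q}_\co)_{\theta,q}
\]
by real interpolation, with the norm $\nm\cdot_{s,q}$. Let $H^s_\co=W^{s,2}_\co$. For $k\in\mathbb N$, $s>0$, and $1<q<\infty$, let $X^{s,q}_k$ be the space of divergence-free fields satisfying \eqref{slip} for which
\[
\nm u_{X^{s,q}_k}=\nm u_{L^2}+\nm u_{W^{1,\infty}}+\nm u_{k,\infty}+\nm u_{s,q}<\infty .
\]
When $k=1$, the third term is redundant. Denote by $\Sm$ the set of divergence-free tangent fields that belong to $W^{m,r}(\Omega)$ for all $m$ and all $1<r<\infty$, and by $\mathring X^{s,q}_k$ its closure in $X^{s,q}_k$.

A \emph{Lipschitz solution} is a divergence-free tangent field $u\in C([0,T];L^2)\cap L^\infty(0,T;W^{1,\infty})$ such that $\partial_tu+\PP(u\cdot\nabla u)=0$, where $\PP$ is the Leray projector. Two such solutions satisfy
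\begin{equation}\label{stab}
\nm{\tilde u(t)-u(t)}_{L^2}\le\nm{\tilde u_0-u_0}_{L^2}\exp\int_0^t\nm{\nabla u}_{L^\infty},
\end{equation}
so they are uniquely determined by their data.

\begin{Theorem}[Sharp well-posedness]\label{T1}
Let $k\in\mathbb N$, $s>0$, $1<q<\infty$, and $X=X^{s,q}_k$. Set
\[
s_*=2+\frac4q\quad\text{if }k=1,\qquad\qquad s_*=k+\frac3q\quad\text{if }k\ge2 .
\]
\begin{enumerate}
\item[(i)] If $s>s_*$, then every $u_0\in X$ generates a unique Lipschitz solution of \eqref{euler}--\eqref{slip} on some interval $[0,T]$, and $\sup_{[0,T]}\nm{u(t)}_X\le M$. The numbers $T,M>0$ depend on $u_0$ only through $\nm{u_0}_X$.
\item[(ii)] If $s\le s_*$, then for every $u_0$ in a residual subset of $\mathring X^{s,q}_k$ and every $T>0$, there is no solution on $[0,T]$ that is bounded in $X$.
\end{enumerate}
\end{Theorem}

If the solution is only required to be Lipschitz, the threshold is lower. Below, $C^\alpha$ is the usual H\"older space on $\overline\Omega$, with $0<\alpha<1$ and the seminorm $[\,\cdot\,]_\alpha$.

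\begin{Theorem}[Lipschitz solutions]\label{T2}
Let $1<q<\infty$.
\begin{enumerate}
\item[(i)] Let $u_0\in L^2\cap W^{1,\infty}$ be divergence-free and tangent, with $Z_ju_0\in C^\alpha$ for $j=1,\dots,4$. Then $u_0$ generates a unique Lipschitz solution on some interval $[0,T]$. The H\"older condition holds, for some $\alpha$, if $u_0\in W^{2,\infty}_\co$ or if $u_0\in W^{s,q}_\co$ with $s>1+3/q$.
\item[(ii)] If $0<s\le1+3/q$, then the data in a residual subset of $\mathring X^{s,q}_1$ generate no Lipschitz solution on any time interval.
\end{enumerate}
\end{Theorem}

We use the following classical facts in both types of domains. First, $\PP$ is bounded on $W^{m,r}$ for $1<r<\infty$. The weak Neumann problem
\begin{equation}\label{neu}
\int_\Omega(\nabla P\cdot\nabla\psi+P\psi)=\int_\Omega(f\psi+G\cdot\nabla\psi),\qquad\psi\in C_c^\infty(\overline\Omega),
\end{equation}
has a unique solution $P\in W^{1,q}$, with $\nm P_{W^{1,q}}\lec\nm f_{L^q}+\nm G_{L^q}$, and the usual $W^{m,q}$ and Schauder regularity holds; see~\cite{SS,GT}. Second, every $u_0\in\Sm$ generates a smooth solution, which satisfies
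\begin{equation}\label{tame}
\nm{u(t)}_{H^m}\le C_m\nm{u_0}_{H^m}\exp\Bigl(C_m\int_0^t\nm u_{W^{1,\infty}}\Bigr),\qquad m\ge3,
\end{equation}
and continues as long as $\nm u_{W^{1,\infty}}$ is bounded; see~\cite{BB,T,F}. This solution stays in $\Sm$, since $u(t)=u_0-\int_0^t\PP(u\cdot\nabla u)$. We denote its flow by $\Phi_t$ and write $D_t=\partial_t+u\cdot\nabla$ and $\omega=\curl u$.

We next describe the conormal spaces locally. Cover $\Omega$, with bounded overlap, by \emph{cells} $\kappa_i(\mathcal Q)$, where $\mathcal Q$ is a fixed cube. Away from the boundary, the cells are cubes of a fixed size. Near the boundary, in normal coordinates $(y,z)$, they are products of a square of a fixed size with an interval $2^{-j-1}<z<2^{-j+1}$, and $\kappa_i$ rescales $z$ by $2^{-j}$. On a cell, $\varphi$ and the Jacobian of $\kappa_i$ are comparable to a constant $\varphi_i$. Moreover, the $Z_j$ and the coordinate derivatives on $\mathcal Q$ are combinations of each other, uniformly in $i$. Hence,
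\begin{equation}\label{cells}
\nm f_{s,q}^q\simeq\sum_i\varphi_i\nm{f\circ\kappa_i}_{W^{s,q}(\mathcal Q)}^q .
\end{equation}
This is clear for integer $s$. It follows for all $s$ by interpolation~\cite{BeL}, because a partition of unity provides a left inverse of $f\mapsto(f\circ\kappa_i)_i$. Consequently, $W^{s,q}_\co$ is reflexive and contains $C_c^\infty(\Omega)$ as a dense subset. The usual interpolation and localization inequalities hold, and $\nm f_{m+\sigma,q}\simeq\sum_{|I|\le m}\nm{Z^If}_{\sigma,q}$.

\begin{Lemma}\label{Lprod}
Let $\theta\ge0$, $\sigma\ge|I|+|I'|+\theta$, and $\iota\in\{0,1\}$. Then
\[
\nm{Z^If\,Z^{I'}g}_{\theta,q}\lec\nm{\varphi^{-\iota}f}_{L^\infty}\nm{\varphi^\iota g}_{\sigma,q}+\nm f_{\sigma,q}\nm g_{L^\infty}.
\]
The same holds for $q=\infty$ if $\theta=0$ and $\sigma$ is an integer.
\end{Lemma}

\begin{proof}
On $\mathcal Q$, we have the standard inequality
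\[
\nm{\partial^\beta f\,\partial^\gamma g}_{W^{\theta,q}}\lec\nm f_{L^\infty}\nm g_{W^{\sigma,q}}+\nm f_{W^{\sigma,q}}\nm g_{L^\infty},\qquad|\beta|+|\gamma|+\theta\le\sigma .
\]
After extension to $\RR^3$, it follows from the Gagliardo--Nirenberg inequality for integer $\theta$ and from Bony's decomposition otherwise; see~\cite{BCD}. Apply it on each cell, move the constant $\varphi_i^\iota$ from one factor to the other in the first term, and sum using \eqref{cells}.
\end{proof}

\begin{Lemma}\label{Lemb}
Let $k\in\mathbb N$ and $1<q<\infty$.
\begin{enumerate}
\item[(a)] If $s>k+3/q$, then $\nm f_{k,\infty}\lec\nm f_{s,q}+\nm{\nabla f}_{s-1,q}$.
\item[(b)] If $s>2+4/q$, then $\nm f_{2,\infty}\lec\nm f_{s,q}+\nm f_{W^{1,\infty}}$.
\item[(c)] If $s>1+3/q$, then $\nm{Zf}_{C^\alpha}\lec\nm f_{s,q}+\nm f_{W^{1,\infty}}$ for some $\alpha>0$. Also, $\nm{Zf}_{C^\alpha}\lec\nm f_{2,\infty}+\nm f_{W^{1,\infty}}$.
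\end{enumerate}
\end{Lemma}

\begin{proof}
Away from the boundary, these are Sobolev embeddings. We may thus assume that $f=f(y,z)$ is supported in a unit half-ball of $\RR^3_+$ and that the right-hand side equals $1$. The last assertion in (c) then follows from the first with $s=2$ and $q>3$. Let $f_\lambda$, for dyadic $\lambda\ge1$, be the Littlewood--Paley pieces of $f$ in $y$, and let $g=z\partial_zf$. By interpolation, $\nm{f_\lambda}_{L^q}\lec\lambda^{-s}$.

(a) We have
\[
\sup_z\nm{f_\lambda(\cdot,z)}_{L^q(\RR^2)}^q\le q\nm{f_\lambda}_{L^q}^{q-1}\nm{\partial_zf_\lambda}_{L^q}\lec\lambda^{1-sq}.
\]
Bernstein's inequality gives $\nm{f_\lambda}_{L^\infty}\lec\lambda^{3/q-s}$, which bounds $\nabla_y^jf$ for $j\le k$. The remaining derivatives are conormal derivatives of $g$ of order at most $k-1$. On a cell where $z\simeq h$, \eqref{cells} gives $\nm{g\circ\kappa_i}_{W^{s-1,q}}\lec h^{1-1/q}\lec1$, and $W^{s-1,q}(\mathcal Q)\subset C^{k-1}(\mathcal Q)$.

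(b) Set $r_*=(sq-2)/(q+1)$. Note that $r_*>2$ if and only if $s>2+4/q$, and $r_*>1$ if and only if $s>1+3/q$. Assume the latter, and let $M=\nm{f_\lambda}_{L^\infty}$. Since $|\partial_zf_\lambda|\lec1$, we have $\nm{f_\lambda(\cdot,z)}_{L^\infty}\ge M/2$ on an interval of length $\gtrsim M$. By Bernstein's inequality, $M^{q+1}\lec\lambda^2\nm{f_\lambda}_{L^q}^q$, that is, $M\lec\lambda^{-r_*}$. On a cell where $z\simeq h$, the function $g\circ\kappa_i$ is $O(h)$ in $L^\infty$ and $O(h^{-1/q})$ in the H\"older--Zygmund space of order $s-1-3/q$. Interpolating with the weights $1/(q+1)$ and $q/(q+1)$, we find that it is $O(1)$ in the space of order $r_*-1$. Therefore,
\begin{equation}\label{holder}
\sup_z\nm{f(\cdot,z)}_{C^{1+\beta}(\RR^2)}+\sup_i\nm{g\circ\kappa_i}_{C^\beta(\mathcal Q)}\lec1
\end{equation}
for noninteger $\beta\in(0,r_*-1)$. If $r_*>2$, we take $\beta>1$ and obtain (b).

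(c) Take $\beta<1$ in \eqref{holder}, and let $\alpha=\beta/(1+\beta)$. Interpolating \eqref{holder} with $|f(y,z)-f(y,z')|\lec|z-z'|$ shows that $\nabla_yf\in C^\alpha$. For $g$, consider two points at a small distance $d$. If both heights are at most $d^\alpha$, we use $|g|\lec z$. Otherwise, the heights are comparable to some $h\gtrsim d^\alpha$, and \eqref{holder} bounds the increment of $g$ by $C(d/h)^\beta\lec d^\alpha$.
\end{proof}

For any vector field $V$, we have $\dv V=Z_iV_i+\nu\cdot NV$ and $\curl V=(Z_1,Z_2,Z_3)\times V+\nu\times NV$. Since $|\nu|=1$ near the boundary and $N=\varphi^{-1}Z_4$ elsewhere,
\begin{equation}\label{alg}
\nabla V\text{ is a combination of }ZV,\ \dv V,\text{ and }\curl V .
\end{equation}

\begin{Lemma}\label{Lell}
Let $s\ge1$, and let $\nabla\pi$ and $G$ belong to $W^{m,q}$ for all $m$. If $V=\nabla\pi-G$ is tangent to $\partial\Omega$, then
\[
\nm V_{s,q}\lec\nm{\dv V}_{s-1,q}+\nm G_{s,q}+\nm V_{L^q}.
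\]
In particular, $\nm{\PP G}_{s,q}\lec\nm G_{s,q}$.
\end{Lemma}

\begin{proof}
We first show that the solution of \eqref{neu} satisfies
\begin{equation}\label{neum}
\nm P_{m,q}+\nm{\nabla P}_{m,q}\lec\nm f_{(m-1)_+,q}+\nm G_{m,q},\qquad m\in\mathbb N_0 .
\end{equation}
The case $m=0$ was recalled above. By density, we may take $f,G\in C_c^\infty(\Omega)$. Replace $\psi$ in \eqref{neu} by $Z^*\psi$, where $Z^*$ is the formal adjoint of $Z$, and integrate by parts along $Z$ in every term except $\int fZ^*\psi$. There are no boundary terms, and $[\nabla,Z]$ and $[\nabla,Z^*]$ are first-order operators. Thus $ZP$ solves \eqref{neu} with data that are combinations of $f$, $G$, $ZG$, and $\nabla P$. This proves \eqref{neum} by induction. By interpolation, \eqref{neum} holds with any real $s\ge1$ in place of $m$.

Let $\{\chi_i\}$ be a partition of unity at the unit scale; if $\Omega$ is bounded, it consists of the function $1$. Let $c_i$ be the mean of $\pi$ on a unit-size neighborhood of $\supp\chi_i$. Then $P_i=\chi_i(\pi-c_i)$ solves \eqref{neu} with the data
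\[
f_i=P_i-\dv(\chi_iV),\qquad G_i=\chi_iG+(\pi-c_i)\nabla\chi_i .
\]
Summing the $q$-th powers of the resulting estimates and using Poincar\'e's inequality, we get
\[
\nm{\nabla\pi}_{s,q}\lec\nm{\dv V}_{s-1,q}+\nm G_{s,q}+\nm{\nabla\pi}_{s-1,q}.
\]
The last term is absorbed by interpolation between $W^{s,q}_\co$ and $L^q$. For the final assertion, take $V=-\PP G$.
\end{proof}

\begin{Proposition}[A priori estimates]\label{Pap}
Let $u$ be a smooth solution with $u_0\in\Sm$.
\begin{enumerate}
\item[(i)] If $k\ge2$ and $s>k+3/q$, then $\nm{u(t)}_{X^{s,q}_k}\le M$ for $t\le T$, where $T,M>0$ depend only on a bound for $\nm{u_0}_{X^{s,q}_k}$.
\item[(ii)] We have $\nm{u(t)}_{W^{1,\infty}}\le M$ for $t\le T$, where $T,M>0$ depend only on a bound for $\nm{u_0}_{L^2}+\nm{u_0}_{W^{1,\infty}}+\sum_j\nm{Z_ju_0}_{C^\alpha}$.
\end{enumerate}
\end{Proposition}

\section{A priori estimates}\label{s3}

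In this section, $u$ is a smooth solution. In the first two subsections, we assume $k\ge2$ and $s>k+3/q$, and we write $E(t)=\nm{u(t)}_{X^{s,q}_k}$.

\subsection{Conormal derivative estimates}

Let $u_\nu=u\cdot\nu$. By incompressibility, $Nu_\nu=-Z_iu_i+u\cdot N\nu$. The commutator $[N,Z]$ is a combination of $N$ and the $Z_j$, so $Nu_\nu$ and $NZu_\nu$ are bounded by $C\nm u_{2,\infty}$. Since $u_\nu$ and $Zu_\nu$ vanish on $\partial\Omega$, we obtain
\begin{equation}\label{hardy}
\nm{u_\nu/\varphi}_{L^\infty}+\nm{Zu_\nu/\varphi}_{L^\infty}\lec\nm u_{2,\infty}\lec E .
\end{equation}

\begin{Proposition}\label{Pcon}
We have
\[
\nm{u(t)}_{s,q}+\nm{u(t)}_{k,\infty}\lec e^{C\int_0^tE}\Bigl(E(0)+\int_0^t\bigl(E^2+\nm{\nabla p}_{s,q}+\nm{\nabla p}_{k,\infty}\bigr)\Bigr).
\]
\end{Proposition}

\begin{proof}
Write $u\cdot\nabla=u_iZ_i+u_\nu N$. By the Leibniz rule, $[Z^I,u\cdot\nabla]f$ is a combination of the terms
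\begin{equation}\label{terms}
Z^Jg\,Z^{J'}Zf\quad\text{with }g\in\{u,Zu\},\qquad Z^Jg\,Z^{J'}\nabla f\quad\text{with }g\in\{u_\nu,Zu_\nu\},
\end{equation}
where $|J|+|J'|\le|I|-1$. Let $s=m+\theta$ with $m\in\mathbb N$ and $0\le\theta<1$, and take $f=u$ and $|I|\le m$. We apply Lemma~\ref{Lprod} with $\sigma=s-1$, using $\iota=0$ for the first type of terms and $\iota=1$ for the second. By \eqref{hardy}, the second type is bounded in $W^{\theta,q}_\co$ by
\[
\nm{g/\varphi}_{L^\infty}\nm{\varphi\nabla u}_{s-1,q}+\nm g_{s-1,q}\nm{\nabla u}_{L^\infty}\lec E^2 ,
\]
and the first type obeys the same bound. The case $q=\infty$, $\sigma=k-1$ is identical. Hence,
\begin{equation}\label{comm}
\sum_{|I|\le m}\nm{[Z^I,u\cdot\nabla]u}_{\theta,q}+\sum_{|I|\le k}\nm{[Z^I,u\cdot\nabla]u}_{L^\infty}\lec E^2 .
\end{equation}
For $|I|=1$, \eqref{hardy} and \eqref{terms} give $|[Z,u\cdot\nabla]f|\lec E\sum_j|Z_jf|$. Therefore, the solution operator of $D_tf=0$ has norm at most $Ce^{C\int E}$ on $W^{1,q}_\co$. It is an isometry on $L^q$ and $L^\infty$, and by interpolation it has norm at most $Ce^{C\int E}$ on $W^{\theta,q}_\co$. The claim follows from \eqref{comm} and Duhamel's formula for
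\[
D_tZ^Iu=-[Z^I,u\cdot\nabla]u-Z^I\nabla p .\qedhere
\]
\end{proof}

\subsection{Pressure estimates}

\begin{Proposition}\label{Ppre}
We have $\nm{\nabla p}_{s,q}+\nm{\nabla p}_{k,\infty}\lec E^2$.
\end{Proposition}

\begin{proof}
Set
\[
Q=u_iu_j\partial_{ij}\varphi,\qquad V=\nabla p-Q\nu .
\]
On the boundary, $u\cdot\nabla u_\nu=0$, and thus $\nu\cdot\nabla p=Q$. Hence $V$ is tangent. Denote by $\mathcal R$ any combination of products of two factors taken from $u$ and $Zu$. Since $\nu\times\nu=0$, we have $\curl V=-\nabla Q\times\nu=\mathcal R$.

To compute the divergence, use $\nu\cdot Nu=-Z_iu_i$ and $Z_j\nu_i=\partial_{ij}\varphi-\nu_jN\nu_i$. These give
\begin{align*}
-\Delta p=\partial_iu_j\partial_ju_i&=Z_iu_jZ_ju_i+2\nu_iZ_ju_i\,Nu_j+(\nu\cdot Nu)^2\\
&=2Z_ju_\nu\,Nu_j-2u_i\,\partial_{ij}\varphi\,Nu_j+\mathcal R .
\end{align*}
On the other hand, $\dv(Q\nu)=2u_i\,\partial_{ij}\varphi\,Nu_j+\mathcal R$. The curvature terms cancel, and we arrive at
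\[
-\dv V=2Z_ju_\nu\,Nu_j+\mathcal R .
\]
By Lemma~\ref{Lprod} and \eqref{hardy},
\[
\nm{\dv V}_{s-1,q}+\nm{\curl V}_{s-1,q}+\nm Q_{s,q}+\nm Q_{k,\infty}\lec E^2 .
\]
Also, $\nm{\nabla p}_{L^q}\lec\nm{u\cdot\nabla u}_{L^q}\lec E^2$. Lemma~\ref{Lell} now yields $\nm V_{s,q}\lec E^2$, and \eqref{alg} yields $\nm{\nabla V}_{s-1,q}\lec E^2$. By Lemma~\ref{Lemb}(a), $\nm V_{k,\infty}\lec E^2$.
\end{proof}

\subsection{Uniform bounds}

Here we bound the Lipschitz norm under the weaker hypothesis of Proposition~\ref{Pap}(ii). As in~\cite{C,GS}, we let the tangent fields move with the flow. The following lemma is proven by Simon's scaling method~\cite{S}.

\begin{Lemma}\label{Ldc}
Let $W$ be a bounded Lipschitz field on $\overline\Omega$ such that $W=\sum_{l=1}^9f_l\nabla g_l=Y_jB_j$, where the vector fields $B_j$ are divergence-free. Then
\[
[W]_\alpha\lec\sum_l[f_l]_\alpha\nm{\nabla g_l}_{L^\infty}+[Y_j]_\alpha\nm{B_j}_{L^\infty}+\nm{W\cdot\nu}_{C^\alpha(\partial\Omega)}+\nm W_{L^\infty}.
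\]
\end{Lemma}

\begin{proof}
Otherwise, there is a sequence with $[W_n]_\alpha=1$ for which the right-hand side tends to zero. Choose $x_n,x_n'$ with $|W_n(x_n)-W_n(x_n')|\ge r_n^\alpha/2$, where $r_n=|x_n-x_n'|$. Then $r_n\to0$. A subsequence of $r_n^{-\alpha}(W_n(x_n+r_ny)-W_n(x_n))$ converges locally uniformly to a nonconstant field $W_\infty$ with $[W_\infty]_\alpha\le1$, defined on $\RR^3$ or on a closed half-space.

Freezing $f_l$ at $x_n$ shows that the rescaled fields are gradients up to a locally uniformly small error. Freezing $Y_j$ shows that they are divergence-free up to such an error. Thus $\curl W_\infty=0$ and $\dv W_\infty=0$. In the half-space case, the normal component of $W_\infty$ is constant on the boundary. We subtract this constant and reflect, evenly in the tangential components and oddly in the normal one. In both cases we obtain a nonconstant harmonic field on $\RR^3$ with sublinear growth, which is impossible.
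\end{proof}

\begin{Proposition}\label{Pinf}
Let $\ell(t)=1+\nm{u(t)}_{W^{1,\infty}}$ and $\Gamma(t)=\int_0^t\ell$. Then $\ell\le C_0e^{C\Gamma}$, where $C_0$ depends only on the bound in Proposition~\ref{Pap}(ii).
\end{Proposition}

\begin{proof}
Let $Y_0$ be one of the fields $Z_1,Z_2,Z_3$, and let $Y$ be its push-forward by $\Phi_t$. Then $Y$ is tangent to $\partial\Omega$, and $D_tY=W$, where $W=Y_j\partial_ju$. Set $\Psi=\Phi_t^{-1}$ and $W_0=W|_{t=0}$. Since $\omega$ is also pushed forward and $\det\nabla\Phi_t=1$, we have $\omega\times Y=((\omega_0\times Y_0)_j\circ\Psi)\nabla\Psi_j$. Using the identity $W=Y_j\nabla u_j+\omega\times Y$ at the times $t$ and $0$, we obtain
\[
W=Y_j\nabla u_j+(W_{0,j}\circ\Psi)\nabla\Psi_j-(Y_{0,j}\circ\Psi)\nabla(u_{0,j}\circ\Psi).
\]
On the boundary, $W\cdot\nu=-u_iY_j\partial_{ij}\varphi$. As $|\nabla\Psi|\lec e^{C\Gamma}$, Lemma~\ref{Ldc} gives $\nm W_{C^\alpha}\lec\ell\nm Y_{C^\alpha}+C_0e^{C\Gamma}$. The transport equation for $Y$ and Gr\"onwall's inequality then imply
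\[
\nm Y_{C^\alpha}\le C_0e^{C\Gamma},\qquad\nm W_{C^\alpha}\le C_0\ell e^{C\Gamma}.
\]
For $x\in\Omega$ and small $r$, average $W$ against a bump function supported in a ball of radius $cr$ inside $\Omega\cap B(x,r)$. We freeze $Y$ at $x$, integrate by parts, and use the conservation of energy. Averaging $u$ in the same way, we get
\begin{equation}\label{avg}
|W(x)|+|u(x)|\le C_0e^{C\Gamma}(r^\alpha\ell+r^{-5/2}).
\end{equation}
At each point, the matrix with the columns $Z_1,Z_2,Z_3$ is the identity on a plane. Therefore, the unit vectors in the image of this plane under $\nabla\Phi_t$ are linear combinations of the three fields $Y$, with coefficients $O(e^{C\Gamma})$. A trace-free $3\times3$ matrix is controlled by its antisymmetric part and its restriction to a plane. Since $\nm\omega_{L^\infty}\le C_0e^{C\Gamma}$, \eqref{avg} gives $\ell\le C_0e^{C\Gamma}(r^\alpha\ell+r^{-5/2})$. We conclude by choosing $r$ so that $C_0e^{C\Gamma}r^\alpha=1/2$, after increasing $C_0$ if necessary.
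\end{proof}

\subsection{Conclusion of the a priori estimates}

Proposition~\ref{Pinf} states that $\Gamma'\le C_0e^{C\Gamma}$, which proves Proposition~\ref{Pap}(ii). For part (i), the vorticity equation $D_t\omega=\omega\cdot\nabla u$ and \eqref{alg} give
\[
\nm{u(t)}_{W^{1,\infty}}\lec\nm{u(t)}_{1,\infty}+E(0)+\int_0^tE^2 .
\]
Together with the conservation of energy and Propositions~\ref{Pcon} and~\ref{Ppre}, this yields
\[
E(t)\le Ce^{C\int_0^tE}\Bigl(E(0)+\int_0^tE^2\Bigr).
\]
A continuity argument shows that $E(t)\le4CE(0)$ for $t\le c/E(0)$. \qed

\section{Proofs of Theorems~\ref{T1}(i) and~\ref{T2}(i)}\label{s4}

If $s>2+4/q$, then $X^{s,q}_1=X^{s,q}_2$ by Lemma~\ref{Lemb}(b). It thus suffices to prove Theorem~\ref{T1}(i) for $k\ge2$. The last sentence of Theorem~\ref{T2}(i) is Lemma~\ref{Lemb}(c). In both theorems, we need data $u_0^\epsilon\in\Sm$ that converge to $u_0$ in $L^2$ and are bounded in the corresponding norm from Proposition~\ref{Pap}.

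For bounded $\Omega$, split $u_0$ by a finite partition of unity. In each boundary chart, straighten the boundary and transform the piece by the Piola transform, which multiplies the divergence by the Jacobian. In the half-space, instead multiply $u_0$ by a cutoff at the scale $1/\epsilon$. Replace each resulting field $U$ by
\[
U^\epsilon(x)=\int\eta(x')U(x+\epsilon x')\,dx',\qquad\eta\in C_c^\infty(\RR^3_+),\qquad\int\eta=1 .
\]
This operation commutes with the divergence and is an average of inward translations. Such translations are uniformly bounded on $W^{m,r}_\co(\RR^3_+)$ for $1<r\le\infty$, because the norm is equivalent to $\sum_{|\beta|\le m}\nm{\varphi^{\beta_3}\partial^\beta f}_{L^r}$ and $\varphi$ is nondecreasing. By interpolation, they are uniformly bounded on $W^{s,q}_\co$. They are also uniformly bounded on $\{f\in W^{1,\infty}:Zf\in C^\alpha\}$. Indeed, with $g=z\partial_zf$, we have
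\[
z\partial_z\bigl(f(y,z+h)\bigr)=\frac z{z+h}\,g(y,z+h),\qquad|g(y,z+h)|\lec z+h,\qquad\Bigl|\partial_z\frac z{z+h}\Bigr|\le\frac1{z+h}.
\]
Reassembling the pieces, we obtain $v^\epsilon\in C_c^\infty(\overline\Omega)$ converging to $u_0$ in $L^2$ and bounded in the required norm. Set $u_0^\epsilon=\PP v^\epsilon\in\Sm$ and $V^\epsilon=v^\epsilon-u_0^\epsilon$. Then $u_0^\epsilon\to u_0$ in $L^2$, and $V^\epsilon$ is a gradient, bounded in $L^2$, with $\dv V^\epsilon=\dv v^\epsilon$.

In the setting of Theorem~\ref{T1}(i), $\dv v^\epsilon$ is bounded in $W^{s-1,q}_\co$. Lemma~\ref{Lell} bounds $V^\epsilon$ in $W^{s,q}_\co$, and \eqref{alg} bounds $\nabla V^\epsilon$ in $W^{s-1,q}_\co$. By Lemma~\ref{Lemb}(a), $u_0^\epsilon$ is bounded in $W^{k,\infty}_\co$. Since $\curl u_0^\epsilon=\curl v^\epsilon$, \eqref{alg} also bounds $u_0^\epsilon$ in $W^{1,\infty}$.

In the setting of Theorem~\ref{T2}(i), $\dv v^\epsilon$ is bounded in $W^{1,\infty}$, and $V^\epsilon\cdot\nu=v^\epsilon\cdot\nu$ is bounded in $C^{1,\alpha}(\partial\Omega)$. The Schauder estimate for the Neumann problem then bounds $V^\epsilon$ in $C^{1,\alpha}(\overline\Omega)$.

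By Proposition~\ref{Pap} and the continuation criterion, the smooth solutions $u^\epsilon$ exist and are uniformly bounded on a common interval $[0,T]$. By \eqref{stab}, they converge in $C([0,T];L^2)$. The limit is a Lipschitz solution, and it inherits the bounds by weak lower semicontinuity. Uniqueness follows from \eqref{stab}. \qed

\section{Proofs of Theorems~\ref{T1}(ii) and~\ref{T2}(ii)}\label{s5}

\subsection{Reduction to a uniform bound}

Let $X=X^{s,q}_k$, and let $\nm\cdot_*$ be either $\nm\cdot_X$ or $\nm\cdot_{W^{1,\infty}}+\nm\cdot_{k,\infty}$. Denote by $F_n$ the set of $u_0\in\mathring X^{s,q}_k$ that have a Lipschitz solution on $[0,1/n]$ with $\sup_t\nm{u(t)}_*\le n$. By \eqref{stab} and weak lower semicontinuity, $F_n$ is closed. If $\bigcup_nF_n$ is not meager, then some $F_n$ contains a ball, which may be centered at an element of $\Sm$. By uniqueness and the continuation criterion, we then have the following property.
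\begin{itemize}
\item[(H)] There are $\bar u_0\in\Sm$, $r_0>0$, $n\in\mathbb N$, and $T\in(0,1/n]$ such that every $u_0\in\Sm$ with $\nm{u_0-\bar u_0}_X<2r_0$ has a smooth solution on $[0,T]$ with $\sup_t\nm{u(t)}_*\le n$.
\end{itemize}
Both theorems therefore follow from the next two propositions.

\begin{Proposition}\label{Pint}
If $k\ge1$ and $s\le k+3/q$, then {\rm(H)} fails for $\nm\cdot_*=\nm\cdot_{W^{1,\infty}}+\nm\cdot_{k,\infty}$.
\end{Proposition}

\begin{Proposition}\label{Pbd}
If $k=1$ and $1<s\le2+4/q$, then {\rm(H)} fails for $\nm\cdot_*=\nm\cdot_X$.
\end{Proposition}

We argue by contradiction and call $u_0\in\Sm$ \emph{admissible} if $\nm{u_0-\bar u_0}_X<r_0$. The constants $C$ and $c$ are uniform over the admissible data. In contrast, $C_u$ and the rates in $o(\cdot)$ may depend on the solution being perturbed and on all parameters other than the one tending to its limit. We write $(\nabla u)_{ij}=\partial_ju_i$.

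\subsection{The interior obstruction}

\begin{Lemma}\label{LV0}
There is a divergence-free $V_0\in C_c^\infty(\{1<|y|<2\})$ such that, for every trace-free matrix $A$, the function $P=2(-\Delta)^{-1}\dv(AV_0)$ on $\RR^3$ satisfies $\partial_1^k\partial_2P(0)=-A_{21}$.
\end{Lemma}

\begin{proof}
Let $H=\partial_1^k\partial_2|y|^{-1}$. Up to a nonzero constant, $\partial_1^k\partial_2P(0)$ equals $\int V_0\cdot A^T\nabla H$. By linear algebra, it suffices to show that $A=0$ if this integral vanishes for all divergence-free $V_0$ supported in the annulus. In that case, $\curl(A^T\nabla H)$ vanishes in the annulus and, by homogeneity, away from the origin. Taking the Fourier transform, we see that $\xi_1^k\xi_2|\xi|^{-2}\,\xi\times A^T\xi$ is a polynomial. Since $|\xi|^2$ is irreducible, $\xi\times A^T\xi=|\xi|^2a$ for a constant vector $a$. Taking the scalar product with $\xi$ gives $a=0$. Thus $A$ is a multiple of the identity, and so $A=0$.
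\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pint}]
Fix $x_0\in\Omega$. After a small change of $\bar u_0$ and $r_0$, we have $\partial_1\bar u_{0,2}(x_0)\ne0$. We assume that this number is positive and call it $2\gamma$; in the other case, the signs below are reversed. For a solution $u$ with admissible data, set
\[
x(t)=\Phi_t(x_0),\qquad A(t)=\nabla u(t,x(t)),\qquad\mathcal M[u](t)=\partial_1^ku_2(t,x(t)).
\]
Since $\varphi(x(t))\ge c$, property (H) gives $|\mathcal M[u]|\le C$.

\emph{Step 1: one perturbation.} Let $\epsilon$ be small and $\lambda\in4^{\mathbb N}$ large, and suppose that
\[
\tilde u_0=u_0+\epsilon\lambda^{-k}V_0(\lambda(\cdot-x_0))
\]
is admissible. Denote $v=\tilde u-u$, and define
\[
V^\lambda(t,y)=\epsilon^{-1}\lambda^kv(t,x(t)+y/\lambda),\qquad P^\lambda(t,y)=\epsilon^{-1}\lambda^{k+1}(\tilde p-p)(t,x(t)+y/\lambda).
\]
By \eqref{stab}, $\nm{V^\lambda}_{L^2}\le C$. Applying \eqref{tame} to $\tilde u$ and to $u$ gives $\nm{\nabla^mV^\lambda}_{L^2}\le C_m+o(1)$ for $m\ge k+2$. The field $u\cdot\nabla v-v\cdot\nabla u$ is divergence-free and tangent. Hence $\nabla(\tilde p-p)=-(I-\PP)(v\cdot\nabla(u+\tilde u))$, and $\nm{\nabla P^\lambda}_{L^2}\le C$. The equation for $v$ now bounds $\partial_tV^\lambda$ in $L^2_{\rm loc}$.

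Along a subsequence, $V^\lambda\to V$ in $C([0,T];C^m_{\rm loc}(\RR^3))$ for every $m$. The limit satisfies $\nm V_{H^m}\le C_m$ and
\begin{equation}\label{lim}
\partial_tV+(Ay+\epsilon'V)\cdot\nabla V+AV+\nabla P=0,\qquad\dv V=0,\qquad V(0)=V_0 .
\end{equation}
Here $\nabla P\in L^\infty(0,T;L^2)$, while $\epsilon'=\epsilon$ if $k=1$ and $\epsilon'=0$ otherwise. Taking the divergence, we get
\begin{equation}\label{limp}
-\Delta P=\dv(2AV+\epsilon'V\cdot\nabla V).
\end{equation}
The energy estimate for $V-V_0$ gives $\nm{V-V_0}_{L^2}\le Ct$; it is justified by a cutoff, as the drift grows only linearly. By interpolation, $\nm{V-V_0}_{H^m}\le C_mt^{1/2}$. Since $V_0$ vanishes near the origin, \eqref{lim}, \eqref{limp}, and Lemma~\ref{LV0} imply
\[
\partial_t\partial_1^kV_2(t,0)=A_{21}(t)+O(t^{1/2}+\epsilon).
\]
Let $\tilde x(t)$ be the trajectory of $\tilde u$ from $x_0$. Then $y^\lambda=\lambda(\tilde x-x)$ satisfies $|\dot y^\lambda|\le C|y^\lambda|+C\epsilon$ as long as $|y^\lambda|\le1$, so that $|y^\lambda(t)|\le C\epsilon t$. Consequently, uniformly in $t$,
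\begin{equation}\label{gain1}
\mathcal M[\tilde u](t)\ge\mathcal M[u](t)+\epsilon\Bigl(\int_0^tA_{21}-Ct(t^{1/2}+\epsilon)\Bigr)-o(1).
\end{equation}

\emph{Step 2: iteration.} Fix $\tau\in(0,T]$ so small that $C\tau^{1/2}\le\gamma/4$ and that $A_{21}>\gamma$ on $[0,\tau]$ for the solution with the datum $\bar u_0$. Let $C\epsilon\le\gamma/4$. If $A_{21}>\gamma$ on $[0,\tau]$ for $u$, then the same holds for $\tilde u$ when $\lambda$ is large. For $k=1$, this follows from \eqref{gain1}, as $\mathcal M[u]=A_{21}$. For $k\ge2$, it holds because $\nabla v\to0$ uniformly near the trajectory. Moreover,
\[
\mathcal M[\tilde u](\tau)\ge\mathcal M[u](\tau)+\epsilon\gamma\tau/4 .
\]
We perform this step $K$ times, starting from $\bar u_0$, with $\lambda_1<\dots<\lambda_K$. The functions $f_j=\lambda_j^{-k}V_0(\lambda_j(\cdot-x_0))$ have disjoint supports, so their partial sums are uniformly bounded in $L^2\cap W^{k,\infty}$. With $\sigma=k+3/q$, we have $\nm{f_j}_{W^{m,q}}\lec\lambda_j^{m-\sigma}$ for every $m\in\mathbb N_0$. Hence the partial sums are $O(K^{1/q})$ in $W^{\sigma,q}$. This follows from the disjointness of the supports if $\sigma$ is an integer, and from the $J$-method of interpolation~\cite{BeL} otherwise.

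All the data thus lie within $C\epsilon K^{1/q}$ of $\bar u_0$ in $X$. Take $\epsilon=R/K$, where $R$ is fixed and $K$ is large. Since $q>1$, all the data are admissible, while $\mathcal M(\tau)$ increases by $R\gamma\tau/4$. For large $R$, this contradicts $|\mathcal M|\le C$.
\end{proof}

\subsection{The boundary obstruction}

We use one ansatz, based on the amplitude equation of~\cite{FV,LH}, both for wave packets and for boundary layers. Let $u$ be a smooth solution, and set $A=\nabla u$, $\phi=\varphi\circ\Phi_t^{-1}$, and $\xi=\nabla\phi$. In the image of the collar under the flow, we have $\xi\ne0$ and $D_t\xi=-A^T\xi$. There, let $b$ solve
\begin{equation}\label{amp}
D_tb+Ab=\mu\xi,\qquad\mu=2\,\xi\cdot Ab/|\xi|^2,\qquad b\cdot\xi=0 .
\end{equation}
The constraint $b\cdot\xi=0$ is preserved by the equation, and $|D_tb|=|Ab|$. Let $\chi$ be a compactly supported solution of $D_t\chi=0$ in the same region. Finally, let $\Theta$ be smooth on $[0,\infty)$ and bounded with all its derivatives, with $\Theta(0)=0$. With $\zeta=b\times\xi/|\xi|^2$, define
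\begin{equation}\label{ans}
v=ah\curl\bigl(\chi\Theta(\phi/h)\zeta\bigr)=a\Theta'(\phi/h)\chi b+ah\Theta(\phi/h)\curl(\chi\zeta).
\end{equation}
This field is divergence-free. It is also tangent, since $\phi=0$ and $\xi$ is normal on $\partial\Omega$. The set $S=\supp\chi\cap\supp\Theta(\phi/h)$ is transported by the flow.

\begin{Lemma}\label{Lwkb}
Assume that $|\nabla^j\chi|\le C_u\lambda^j$ for $j\le2$ and that $0<a\le h\le1/\lambda\le1$. Let $\tilde u$ be a smooth solution on $[0,T]$ with the datum $u_0+v(0)$. Then $|\nabla v|\le C_u$, and $w=\tilde u-u-v$ satisfies
\[
\sup_t\nm w_{L^2}\le C_u\,ah\lambda|S|^{1/2}.
\]
\end{Lemma}

\begin{proof}
The bound on $\nabla v$ follows from \eqref{ans}. Let $\pi=-ah\chi\mu\Theta(\phi/h)$. By \eqref{amp},
\[
(D_t+A)v+\nabla\pi=ah\Theta(\phi/h)\bigl((D_t+A)\curl(\chi\zeta)-\nabla(\chi\mu)\bigr).
\]
This is at most $C_uah\lambda$ in size, because $D_t\nabla\chi=-A^T\nabla\chi$. As $b\cdot\xi=0$, we have $|v\cdot\nabla(\phi/h)|\le C_ua\lambda$, and thus $|v\cdot\nabla v|\le C_ua^2\lambda$. Therefore,
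\[
\partial_tw+\tilde u\cdot\nabla w+w\cdot\nabla(u+v)+\nabla(\tilde p-p-\pi)=O(C_uah\lambda)1_S,\qquad w(0)=0,
\]
and the energy estimate concludes the proof.
\end{proof}

Let $\rho(t)\,dS$ be the push-forward of the surface measure on $\partial\Omega$ by $\Phi_t$. Thus,
\begin{equation}\label{cont}
\partial_t\rho+\dv_{\partial\Omega}(\rho u)=0,\qquad\rho(0)=1 .
\end{equation}
Since the flow preserves volume, the coarea formula gives $\rho=1/|\xi|=1/N\phi$ on $\partial\Omega$. Under (H), we have $c\le\rho\le C$ and $c\varphi\le\phi\le C\varphi$.

\begin{Lemma}\label{Lrho}
Assume {\rm(H)} with $k=1$, $s>1$, and $\nm\cdot_*=\nm\cdot_X$. Then $|\nabla_{\partial\Omega}\rho|\le C$ on $[0,T]\times\partial\Omega$ for all admissible data.
\end{Lemma}

\begin{proof}
Fix $t\in[0,T]$ and a point $x_0\in\Omega$ in the collar, and let $z_0=\varphi(x_0)$. Let $\chi(0)=\chi_0$ be a rescaled standard bump function on a small ball around $x_0$, and let $b(0)$ be a unit field orthogonal to $\nu$ on this ball. In \eqref{ans}, take
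\[
\Theta=\sin,\qquad a=\eta\,(h/z_0)^s\nm{\chi_0}_{L^q}^{-1},\qquad h\to0 .
\]
In the collar, $Z_i\varphi=0$ for $i\le3$ and $Z_4\varphi=\varphi$. Thus, for each $m$ and small $h$, we have $\nm{v(0)}_{m,q}\le Ca(z_0/h)^m\nm{\chi_0}_{L^q}$. By interpolation, $\nm{v(0)}_{s,q}\le C\eta$. As $s>1$, we also have $v(0)\to0$ in $L^2\cap W^{1,\infty}$. We fix $\eta$ with $C\eta<r_0/2$, so that (H) applies to $u_0+v(0)$.

At the time $t$, let $\psi=\chi b/|b|^2$. Lemma~\ref{Lwkb} with $\lambda=1$ gives
\begin{equation}\label{low}
\int(\tilde u-u)\cdot\psi\cos(\phi/h)=\frac a2\nm{\chi_0}_{L^2}^2+o(a).
\end{equation}
Let $\kappa>0$ be the minimum of $|Z\phi|=(\sum_{j\le4}|Z_j\phi|^2)^{1/2}$ on $\supp\psi$. We claim that, for small $h$ and all $f$,
\begin{equation}\label{dual}
\Bigl|\int f\cdot\psi\,e^{i\phi/h}\Bigr|\le C(h/\kappa)^s\nm\psi_{L^{q'}}\nm f_{s,q}.
\end{equation}
For an integer $s=m$, integrate by parts $m$ times along $|Z\phi|^{-2}\sum_j(Z_j\phi)Z_j$. The terms in which all derivatives fall on $f$ obey the stated bound. In the other terms, one more integration by parts is possible, and they are at most $C_uh^{m+1}\nm f_{m,q}$. The general case follows by interpolation.

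We apply \eqref{dual} to $f=\tilde u-u$, for which $\nm f_{s,q}\le2n$. Comparing with \eqref{low} and using $|b|\ge c$, we obtain
\[
(\kappa/z_0)^s\le C\,\nm{\chi_0}_{L^q}\nm{\chi_0}_{L^{q'}}\nm{\chi_0}_{L^2}^{-2}\le C,
\]
independently of the radius of the ball. Shrinking the ball to $x_0$ yields $|Z\phi|\le C\varphi$ near the boundary. Since $\phi$ is smooth up to the boundary, $|NZ_i\phi|\le C$ on $\partial\Omega$. As $|\nabla\phi|\le C$, we get $|Z_iN\phi|\le C$ on $\partial\Omega$, and the lemma follows from $\rho=1/N\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pbd}]
We decrease $T$ so that $nT$ is smaller than a suitable absolute constant. For admissible data, set
\[
L[u_0]=\nm{\nabla_{\partial\Omega}\rho(T)}_{L^\infty}.
\]
By Lemma~\ref{Lrho}, $L\le C$. We show that thin layers can make $L$ arbitrarily large.

\emph{Step 1: the layer.} Let $u_0$ be admissible, let $x_*\in\partial\Omega$, and let $e$ be a unit tangent vector at $x_*$. Fix a nonzero radial function $\chi_*\ge0$ in $C_c^\infty(\RR^3)$. Fix also $\Theta$ with $\Theta(r)=r$ for $r\le1/2$ and $\Theta(r)=0$ for $r\ge1$. For $\epsilon,\delta\in(0,1)$ and $\lambda\to\infty$, use \eqref{ans} with
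\[
a=\epsilon\lambda^{-2},\qquad h=a/\delta,\qquad\chi(T,x)=\chi_*(\lambda(x-x_*)),\qquad b(T,x_*)=e,
\]
where $b$ does not depend on $\lambda$. For large $\lambda$, we have $|S|\le Ch\lambda^{-2}$ and $|\nabla^j\chi|\le C_j\lambda^j$. The constants are uniform, because the higher derivatives of the flow only contribute lower powers of $\lambda$. The conormal derivatives of $\Theta(\varphi/h)$ and $\Theta'(\varphi/h)$ are bounded independently of $h$, and $h\lambda\to0$. Hence $|Z^Iv(0)|\le Ca\lambda^{|I|}$ for large $\lambda$. By interpolation and $s\le2+4/q$,
\begin{equation}\label{cost}
\nm{v(0)}_{s,q}\le Ca\lambda^s(h\lambda^{-2})^{1/q}\le C\epsilon^{1+1/q}\delta^{-1/q}.
\end{equation}
In addition, $v(0)\to0$ in $L^2\cap L^\infty$, and
\begin{equation}\label{cost2}
|\nabla v(0)|\le C\delta\,1_{\{h/2\le\varphi\le h\}}+o(1).
\end{equation}

\emph{Step 2: the gain.} Suppose that $\tilde u_0=u_0+v(0)$ is admissible for all large $\lambda$. We claim that
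\begin{equation}\label{gain2}
\liminf_{\lambda\to\infty}L[\tilde u_0]\ge e\cdot\nabla_{\partial\Omega}\rho(T,x_*)+c\epsilon .
\end{equation}
If $\psi$ is compactly supported and $D_t\psi=0$, then \eqref{cont} implies
\begin{equation}\label{weak}
\int_{\partial\Omega}(\tilde\rho-\rho)(t)\,\psi(t)\,dS=\int_0^t\!\!\int_{\partial\Omega}\tilde\rho\,(\tilde u-u)\cdot\nabla\psi\,dS\,dt' .
\end{equation}
By \eqref{stab} and the Lipschitz bound, $\tilde u\to u$ uniformly. Thus $\tilde\rho(t)\to\rho(t)$ weakly for each $t$. By Lemma~\ref{Lrho}, the convergence is locally uniform.

Now take $t=T$ and $\psi(T)=-\lambda^{-1}e\cdot\nabla\chi(T)$. The set $\Sigma_t=\partial\Omega\cap\supp\psi(t)$ has area $O(\lambda^{-2})$, and $|\nabla\psi|\le C\lambda$. Lemma~\ref{Lwkb} gives $\nm w_{L^2}\le C_uah^{3/2}$, and we have $|\nabla w|\le C_u$. Averaging over normal segments of length $\theta h$, where $0<\theta<1$, we get
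\[
\int_{\Sigma_t}|w|\,dS\le C_u(\theta h)^{-1/2}\lambda^{-1}\nm w_{L^2}+C_u\theta h\lambda^{-2}\le C_ua\lambda^{-2}\bigl(\theta^{-1/2}h\lambda+\theta/\delta\bigr).
\]
Since $\theta$ is arbitrary, the integral is $o(a\lambda^{-2})$, uniformly in $t$. On the boundary, $v=a\chi b$. The right-hand side of \eqref{weak} therefore equals
\[
a\int_0^T\!\!\int_{\partial\Omega}\rho\chi\,b\cdot\nabla\psi\,dS\,dt+o(\lambda^{-3})=a\int_0^T\!\!\int_{\partial\Omega}\rho(T)\chi(T)\,\beta_t\cdot\nabla\psi(T)\,dS\,dt+o(\lambda^{-3}),
\]
where $\beta_t$ is the push-forward of $b(t)$ by $\Phi_T\circ\Phi_t^{-1}$. The field $\beta_t$ is tangent to $\partial\Omega$. By \eqref{amp} and the smallness of $nT$, we have $|\beta_t(x_*)-e|\le1/2$. Let $\Pi$ be the tangent plane at $x_*$. After rescaling by $\lambda$, integrating by parts on $\Pi$, and using that $\chi_*$ is radial, the last expression becomes
\[
\epsilon\lambda^{-3}\rho(T,x_*)\int_0^T\beta_t(x_*)\cdot e\,dt\int_\Pi(e\cdot\nabla\chi_*)^2+o(\lambda^{-3})\ge c\epsilon\lambda^{-3}+o(\lambda^{-3}).
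\]
On the left-hand side of \eqref{weak}, let $e_\tau$ be the tangential part of $e$ along $\partial\Omega$. Then $|e-e_\tau|\le C/\lambda$ on $\Sigma_T$. Integrating by parts and using $\chi\ge0$ and $\sup_{\Sigma_T}|\tilde\rho-\rho|(T)\to0$, we find that this side equals
\[
\lambda^{-1}\int_{\partial\Omega}\chi\,e_\tau\cdot\nabla_{\partial\Omega}(\tilde\rho-\rho)(T)\,dS+o(\lambda^{-3})\le\lambda^{-3}\bigl(L[\tilde u_0]-e\cdot\nabla_{\partial\Omega}\rho(T,x_*)\bigr)\int_\Pi\chi_*+o(\lambda^{-3}).
\]
Comparing the two sides proves \eqref{gain2}.

\emph{Step 3: iteration.} Choose $(x_*,e)$ so that $e\cdot\nabla_{\partial\Omega}\rho(T,x_*)\ge L[u_0]-c\epsilon/4$. Then \eqref{gain2} gives $L[\tilde u_0]\ge L[u_0]+c\epsilon/2$ for large $\lambda$. Starting from $\bar u_0$, we add $K$ layers in this way, choosing $(x_*,e)$ anew each time. We take each $\lambda_j$ so large that $h_j<h_{j-1}/2$ and that the $o(1)$ terms from Step~1 are smaller than $\delta/K$. The sets in \eqref{cost2} are then disjoint. By \eqref{cost} and \eqref{cost2}, all the data lie within
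\[
C\delta+CK\epsilon^{1+1/q}\delta^{-1/q}
\]
of $\bar u_0$ in $X$. First fix $\delta$ with $C\delta<r_0/2$. Given $R>0$, take $\epsilon=R/K$ with $K$ so large that $CR\epsilon^{1/q}\delta^{-1/q}<r_0/2$. Then all the data are admissible, and the last one satisfies $L\ge cR/2$. Since $R$ is arbitrary, this contradicts Lemma~\ref{Lrho}.
\end{proof}

\end{document}
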